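\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathscr V}
\newcommand{\HH}{\mathscr H}
\newcommand{\bO}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\rext}{\varrho_{\rm ext}}
\newcommand{\rref}{\rho_{\rm ref}}
\newcommand{\pref}{\phi_{\rm ref}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}.}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
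\end{center}

\begin{center}
{\LARGE\bf A short proof of existence and energy balance\\[.2em]
for compressible self-gravitating planets}

\bigskip\bigskip
{\small\bf Abstract}.

\medskip
\begin{minipage}{33em}\small
Mielke, Roub\'\i\v cek, and Stefanelli proved that an Eulerian model of an
inhomogeneous, self-gravitating, hyperviscous fluid has global weak solutions
and that these satisfy the energy-dissipation balance. We give a short,
self-contained proof. The flow map expresses all other fields in terms of the
velocity, and these fields converge strongly whenever the velocities converge
weakly. The problem thus reduces to a single equation, whose conservative
forces perform a work that is bounded independently of the motion. No
regularity theory for transport equations, continuation argument, or
Aubin-Lions lemma is needed. The admissible growth $\varrho^\gamma$ of the
stored energy improves from $\gamma>2$ to $\gamma>4/3$.
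\end{minipage}
\end{center}

\section{Introduction}

Inside a young planet, gravity draws the heavier constituents towards the
centre and lets the lighter ones rise. A continuum description of this
{\it differentiation} has to cope with large displacements, with material
parameters that travel with the particles, and with non-monotone pressure laws.
Mielke, Roub\'\i\v cek, and Stefanelli \cite{MRS} proposed an Eulerian model
with these features. It is a compressible Navier-Stokes-Poisson system with a
hyperviscosity, in which a {\it return mapping} $\xi$ keeps track of the
inhomogeneities. Their main result \cite[Thm.\,5.2]{MRS} states that global
weak solutions exist and that weak solutions satisfy the energy-dissipation
balance.

The purpose of this note is to prove that result in a simpler way, see
Theorem~\ref{thm}. All data admitted in \cite{MRS} are covered. Some points in
the notion of weak solution of \cite{MRS} need to be made precise or corrected;
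they are listed after Definition~\ref{def} and examined further in
Remark~\ref{rem}. The multi-component extension in \cite[Sec.\,6]{MRS} is not
considered here.

Let us first review the earlier work. The existence theory for compressible
multipolar fluids goes back to Ne\v cas, Novotn\'y, and \v Silhav\'y \cite{NNS},
who combined a Galerkin approximation of the velocity with the method of
characteristics for the density. The proof in \cite{MRS} follows a
semi-Galerkin scheme developed for Eulerian solids in \cite{R1,R2,RS}, see also
\cite{RT}. It imports a regularity lemma for transport equations from \cite{RS}
and extends the approximate solutions by successive prolongation. It then
estimates the density, the Jacobian, the return mapping, and the gravitational
potential, as well as their time derivatives, applies the Aubin-Lions lemma,
and proves strong convergence of the second velocity gradients. For parts of
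the limit passage and for the energy balance it refers to \cite{R1,R2,RS}. A
time discretization of related models was later analyzed in \cite{R3}, using
additional regularizations and convexity assumptions. We know of no other proof
of the theorem.

We keep the Galerkin approximation of the velocity. The rest is replaced by
three observations, each proved in full below.
\begin{itemize}
\item All other fields are explicit functions of the flow, and they converge
strongly when the velocities converge weakly (Lemma~\ref{lem-flow}). Hence only
the velocity has to be estimated, and neither the density nor the pressure is
ever differentiated in space.
\item The work of pressure and gravity is bounded above by one constant along
{\it every} velocity field, whether or not it solves an equation
(Lemma~\ref{lem-work}). This gives the a-priori estimate and, at the same time,
global approximate solutions.
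\item A single identity for the kinetic energy (Lemma~\ref{lem-kin}) both
identifies the limit of the viscous forces and yields the energy balance. Strong
convergence of velocity gradients is not needed.
\end{itemize}
The underlying techniques are classical. Besides the characteristics of
\cite{NNS}, we use the weak continuity of flows known from diffeomorphic
matching \cite{DGM,You}, a commutator estimate in the manner of DiPerna and
Lions \cite{DL}, and Minty's trick as in \cite[Ch.\,2]{Lio}.
Lemma~\ref{lem-kin} adapts the Lions-Magenes formula to a time-dependent
scalar product; for abstract formulas of this kind see \cite{Kut}. The exponent
$4/3$ is the classical threshold for self-gravitating gases.

Section~\ref{sec-kin} deals with the flow map. Section~\ref{sec-model} recalls
the model and establishes its energetics. The theorem is stated and proved in
Section~\ref{sec-anal}.

\section{Kinematics along the flow}\label{sec-kin}

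Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $n$,
let $I=[0,T]$, and let $3<r\le q<\infty$ and $q'=q/(q{-}1)$. We write
$\|\cdot\|_s$ for the norm of $L^s(\Omega)$, omit target spaces, and denote
weakly continuous functions by $C_{\rm w}$. A dot stands for the convective
derivative $\partial_t+v{\cdot}\nabla$. Recall that $W^{1,r}(\Omega)$ and
$W^{1,q}(\Omega)$ are Banach algebras and that $W^{2,r}(\Omega)$ embeds
compactly into $C^1(\bO)$.

Let $Z_{\max}$ be the space of all $z\in W^{2,q}(\Omega;\R^3)$ with
$z{\cdot}n=0$ on $\partial\Omega$, and let $Z_{\min}$ be the closure in
$Z_{\max}$ of its elements of class $C^\infty(\bO)$. We fix any closed subspace
$Z$ with $Z_{\min}\subset Z\subset Z_{\max}$ and set
\[
\VV=L^q(I;Z),\qquad \VV^*=L^{q'}(I;Z^*).
\]
The embedding $Z\subset L^2(\Omega)$ is dense and compact, and so the embedding
$L^2(\Omega)\subset Z^*$ is compact. Constants $c,C>0$ depend only on the data,
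while $C_v$ may also depend on an upper bound for $\|v\|_\VV$.

Using a bounded linear extension operator $W^{2,q}(\Omega)\to W^{2,q}(\R^3)$, we
regard each $v\in\VV$ as an integrable function of time with values in the
$C^1$-fields on $\R^3$ that vanish at infinity together with their gradient.
For such fields, classical ODE theory \cite[Ch.\,8]{You} states the following.
The equation
\[
y_{t,s}(x)=x+\int_s^tv\big(\tau,y_{\tau,s}(x)\big)\dd\tau\qquad(s,t\in I)
\]
has a unique solution, which is continuous in $(t,s,x)$. The maps $y_{t,s}$ are
$C^1$-diffeomorphisms of $\R^3$ with $y_{t,s}\circ y_{s,\tau}=y_{t,\tau}$, and
\begin{equation}\label{var}
\partial_t\nabla y_{t,s}=\big(\nabla v(t)\circ y_{t,s}\big)\nabla y_{t,s},\qquad
\det\nabla y_{t,s}=\exp\int_s^t\big(\Div v(\tau)\big)\circ y_{\tau,s}\dd\tau .
\end{equation}
In particular, all $y_{t,s}$ are bi-Lipschitz with constant $C_v$.

\begin{lemma}[Return mapping]\label{lem-flow}
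Let $v\in\VV$ and $\xi_0\in W^{2,r}(\Omega;\R^3)$. Then:
\begin{itemize}
\item[\rm(a)] $y_{t,s}(\Omega)=\Omega$ for all $s,t\in I$.
\item[\rm(b)] $\xi_v(t):=\xi_0\circ y_{0,t}$ is the unique function in
$C_{\rm w}(I;W^{2,r}(\Omega))\cap W^{1,1}(I{\times}\Omega)$ with $\dot\xi=0$
a.e.\ and $\xi(0)=\xi_0$. Moreover, $\xi_v\in C(I;C^1(\bO))$ and
$\|\xi_v(t)\|_{W^{2,r}}\le C_v$.
\item[\rm(c)] If $v_k\wto v$ in $\VV$, then $\xi_{v_k}(t)\to\xi_v(t)$ in
$C^1(\bO)$ for every $t\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi_\delta=1_\Omega*\omega_\delta$ with a standard mollifier
$\omega_\delta$. By Gauss' theorem and $v{\cdot}n=0$,
\[
v(x){\cdot}\nabla\chi_\delta(x)=\int_{\partial\Omega}\omega_\delta(x{-}x')
\big(v(x'){-}v(x)\big){\cdot}n(x')\dd S(x'),
\]
so that $\|v{\cdot}\nabla\chi_\delta\|_{L^1(\R^3)}\le C\delta\|v\|_Z$ at a.e.\
time. Hence
\[
\chi_\delta\circ y_{t,s}-\chi_\delta
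=\int_s^t(v{\cdot}\nabla\chi_\delta)\circ y_{\tau,s}\dd\tau\to0
\quad\text{in }L^1(\R^3)\text{ as }\delta\to0 .
\]
Thus the open sets $y_{s,t}(\Omega)$ and $\Omega$ differ by a null set and have
the same closure. As each is the interior of its closure, they coincide.

(b) By (a) and the bi-Lipschitz bound,
$\|\nabla v(t)\circ y_{t,s}\|_{W^{1,q}(\Omega)}\le C_v\|v(t)\|_Z$. The first
equation in \eqref{var} is therefore a linear ODE in the Banach algebra
$W^{1,q}(\Omega;\R^{3\times3})$ with an integrable coefficient (measurability
follows from Pettis' theorem). Its solution starting from the identity matrix
equals $\nabla y_{t,s}$ by pointwise uniqueness, and Gronwall's lemma gives
$\|\nabla y_{t,s}\|_{W^{1,q}(\Omega)}\le C_v$. Since $r\le q$, the product
$\nabla\xi_v=(\nabla\xi_0\circ y_{0,t})\nabla y_{0,t}$ is bounded by $C_v$ in
$W^{1,r}(\Omega)$. Now note that
\begin{equation}\label{principle}
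\begin{array}{c}
\text{a bounded sequence in $W^{2,r}(\Omega)$ that converges pointwise}\\
\text{converges weakly in $W^{2,r}(\Omega)$ and strongly in $C^1(\bO)$.}
\end{array}
\end{equation}
This yields both continuity properties in time. The identity
$\xi_v(t{+}h,x)=\xi_v(t,y_{t,t+h}(x))$ shows that $\xi_v(\cdot,x)$ is absolutely
continuous and that $\partial_t\xi_v=-(v{\cdot}\nabla)\xi_v$ at each Lebesgue
point of $v:I\to Z$. In particular, $\xi_v\in W^{1,1}(I{\times}\Omega)$.

Conversely, any solution $\xi$ in the stated class lies in $C(I;C^1(\bO))$ and,
by the equation, in $W^{1,1}(I;C(\bO))$. So $t\mapsto\xi(t,y_{t,0}(x))$ is
absolutely continuous, and its derivative vanishes a.e.\ by the chain rule.
Hence $\xi=\xi_v$.

(c) Fix $t$ and $x$, and let $y^k$ be the flow of $v_k$. By weak convergence,
\[
a_k(\tau):=\Big|\int_\tau^t(v_k{-}v)\big(s,y_{s,t}(x)\big)\dd s\Big|\to0
\quad\text{boundedly for }\tau\in[0,t].
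\]
The distance $d_k(\tau)=|y^k_{\tau,t}(x)-y_{\tau,t}(x)|$ satisfies
$d_k(\tau)\le a_k(\tau)+C\int_\tau^t\|v_k\|_Z\,d_k\dd s$. As $(v_k)$ is bounded
in $\VV$, Gronwall's and H\"older's inequalities bound $d_k(0)$ by a fixed
multiple of $a_k(0)+\|a_k\|_{L^{q'}(0,t)}$, which tends to $0$. We conclude by
(b) and \eqref{principle}.
\end{proof}

\section{The self-gravitating fluid and its energetics}\label{sec-model}

Let $e(v)$ be the symmetric gradient of $v$, and let a superscript $\xi$ denote
composition with $\xi$ in the referential variable. The system
\cite[(4.3)]{MRS} reads
\begin{subequations}\label{sys}
\begin{align}
&\varrho\dot v=\Div\Big(\nu_1^\xi e(v)
-\Div\big(\nu_2^\xi|\nabla e(v)|^{q-2}\nabla e(v)\big)\Big)
-\nabla p-\varrho\nabla V,\qquad\dot\xi=0,\\
&J=\frac1{\det\nabla\xi},\qquad\varrho=\frac{\rref^\xi}J,\qquad
p=-[\pref^\xi]'_J(J),\label{sys-b}\\
&V(t,x)=-G\int_{\R^3}\frac{\sigma(t,x')}{|x-x'|}\dd x',\qquad
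\sigma=\varrho+\rext,\label{sys-c}
\end{align}
\end{subequations}
where $\varrho$ is extended by zero outside $\Omega$. We prescribe $v(0)=v_0$,
$\xi(0)=\xi_0$, and $v{\cdot}n=0$ on $\partial\Omega$. The remaining boundary
conditions in \cite[(3.6)]{MRS} are natural ones and are encoded in the weak
formulation. The data are assumed to satisfy
\begin{subequations}\label{ass}
\begin{align}
&\pref\in C^1(\bO{\times}(0,\infty)),\quad\pref(\cdot,J)\ge\epsilon J^{-\alpha}
\ \text{ for some }\epsilon>0\text{ and }\alpha>1/3,\label{ass-phi}\\
&\rref,\nu_1,\nu_2\in C(\bO)\ \text{ are positive},\quad G>0,\\
&\rext\in H^1(I;L^2(U))\ \text{ vanishes outside $U{\setminus}\Omega$, where
$U\supset\Omega$ is compact},\\
&v_0\in L^2(\Omega),\quad\xi_0\in W^{2,r}(\Omega),\quad
\det\nabla\xi_0>0\ \text{ on }\bO,\quad\xi_0(\bO)\subset\bO .
\end{align}
\end{subequations}
These are the assumptions \cite[(5.2)]{MRS}, except that $\alpha>1$ is required
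there. The inclusion $\xi_0(\bO)\subset\bO$ is implicit in \cite{MRS}, as it
gives a meaning to the compositions. We write $J_0$ and $\varrho_0$ for the
values of \eqref{sys-b} at $\xi=\xi_0$.

Let $\HH=\{g\in L^6(\R^3):\nabla g\in L^2(\R^3)\}$ with the norm
$\|g\|_\HH=\|\nabla g\|_{L^2(\R^3)}$. This is a Hilbert space in which
$C_c^\infty(\R^3)$ is dense. For $\sigma\in L^2(U)$, the Newtonian potential
\eqref{sys-c} is the unique $V\in\HH$ with
\begin{equation}\label{poisson}
\int_{\R^3}\nabla V{\cdot}\nabla g\dd x=-4\pi G\int_U\sigma g\dd x
\quad\text{for all }g\in\HH .
\end{equation}
Sobolev's inequality, and Minkowski's inequality with
$|x|^{-1}\in L^2_{\rm loc}(\R^3)$, give
\begin{equation}\label{V-est}
\|V\|_\HH\le C\|\sigma\|_{L^{6/5}(U)},\qquad
\|V\|_{L^2(U)}\le C\|\sigma\|_{L^1(U)}.
\end{equation}

Given any $v\in\VV$, we insert $\xi=\xi_v$ into (\ref{sys}b,c) and call the
resulting fields $J_v,\varrho_v,p_v,V_v$. The chain rule gives
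\begin{equation}\label{lagr}
J_v(t)\circ y_{t,0}=J_0\det\nabla y_{t,0},\qquad
\varrho_v(t)\circ y_{t,0}=\frac{\varrho_0}{\det\nabla y_{t,0}} .
\end{equation}
Changing variables, we obtain mass conservation in the form
\begin{equation}\label{mass}
\ddt\int_\Omega\varrho_v\,g\dd x=\ddt\int_\Omega\varrho_0\,g(t,y_{t,0})\dd x
=\int_\Omega\varrho_v\,\dot g\dd x\quad\text{for }g\in C^1(I;C^1(\bO)).
\end{equation}
Here and below, the functions of time that we differentiate are absolutely
continuous. The conservative force $f_v$, the viscous operator $A_v$, and the
convective term $c_v$ are defined, at each time and for $u,z\in Z$, by
\begin{align*}
\la f_v,z\ra&=\int_\Omega p_v\Div z-\varrho_v\nabla V_v{\cdot}z\dd x,\qquad
\la c_v,z\ra=\int_\Omega\varrho_v\,v{\cdot}(v{\cdot}\nabla)z\dd x,\\
\la A_vu,z\ra&=\int_\Omega\nu_1^{\xi_v}e(u){:}e(z)
+\nu_2^{\xi_v}|\nabla e(u)|^{q-2}\nabla e(u)\,\vdots\,\nabla e(z)\dd x .
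\end{align*}
The operator $A_v:\VV\to\VV^*$ is monotone and continuous, and
$\|A_vu\|_{Z^*}\le C(1+\|u\|_Z^{q-1})$. By Lemma~\ref{lem-flow}, \eqref{var},
\eqref{lagr}, and \eqref{V-est}, we have the following stability property.
\begin{itemize}
\item[(S)] The fields $\varrho_v$, $1/\varrho_v$, $p_v$, $\nu_i^{\xi_v}$ are
bounded by $C_v$ in $C(I{\times}\bO)$, and so is $V_v$ in $C(I;\HH)$. If
$v_k\wto v$ in $\VV$, they converge for every $t$ in $C(\bO)$ and in $\HH$,
respectively. By dominated convergence, $f_{v_k}\to f_v$ and
$A_{v_k}u\to A_vu$ strongly in $\VV^*$ for each fixed $u\in\VV$.
\end{itemize}
We now turn to the kinetic and the potential energy,
\[
K_v=\int_\Omega\frac{\varrho_v}2|v|^2\dd x,\qquad
P_v=\int_\Omega\frac{\pref^{\xi_v}(J_v)}{J_v}\dd x
+\int_{\R^3}(\varrho_v{+}\rext)V_v+\frac{|\nabla V_v|^2}{8\pi G}\dd x .
\]

\begin{lemma}[Work of the conservative forces]\label{lem-work}
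For all $v\in\VV$ and $t\in I$,
\[
\int_0^t\la f_v,v\ra\dd\tau=P_v(0)-P_v(t)
+\int_0^t\!\!\int_U\partial_t\rext\,V_v\dd x\dd\tau\le C,
\]
where $C$ is independent of $v$ and $t$.
\end{lemma}

\begin{proof}
We drop the index $v$. By \eqref{lagr}, the first integral in $P$ equals
$\int_\Omega\pref(\xi_0,J_0\det\nabla y_{t,0})/J_0\dd x$. Differentiating under
the integral sign by means of \eqref{var} and changing variables back, we find
that its time derivative is $-\int_\Omega p\Div v\dd x$.

By \eqref{mass} and density, $\sigma\in H^1(I;\HH^*)$ with
$\la\partial_t\sigma,g\ra=\int_\Omega\varrho v{\cdot}\nabla g\dd x
+\int_U\partial_t\rext\,g\dd x$. By \eqref{poisson}, $V\in H^1(I;\HH)$ and the
second integral in $P$ equals $-\|V\|_\HH^2/(8\pi G)$. Its time derivative is
$-(\partial_tV,V)_\HH/(4\pi G)=\la\partial_t\sigma,V\ra$. Adding the two
derivatives proves the identity.

Since $\|\varrho(t)\|_1=\|\varrho_0\|_1$, we infer from \eqref{V-est} that
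$\|V\|_{L^2(U)}\le C$, which bounds the term with $\partial_t\rext$. Moreover,
by \eqref{V-est}, H\"older's inequality, and \eqref{ass-phi},
\[
\|V\|_\HH^2\le C+C\|\varrho\|_{6/5}^2
\le C+C\|\varrho_0\|_1^{2/3}\int_\Omega\varrho^{4/3}\dd x,\qquad
\frac{\pref^\xi(J)}J\ge c\,\varrho^{1+\alpha}.
\]
As $1+\alpha>4/3$, it follows that $P(t)\ge-C$. Finally, $P(0)$ does not depend
on $v$.
\end{proof}

\begin{lemma}[Kinetic energy]\label{lem-kin}
Let $v\in\VV\cap C_{\rm w}(I;L^2(\Omega))$ and $F\in\VV^*$ satisfy
\begin{equation}\label{mom}
\varrho_v(t)v(t)=\varrho_0v_0+\int_0^t(c_v+F)\dd\tau
\quad\text{in $Z^*$ for all }t\in I.
\end{equation}
Then $v(0)=v_0$ and $K_v(t)=K_v(0)+\int_0^t\la F,v\ra\dd\tau$ for all $t\in I$.
\end{lemma}

\begin{proof}
The first claim is \eqref{mom} at $t=0$. Drop the index on $\varrho$ and $K$,
and put $m=\varrho v$ and $b=c_v+F$. Since $c_v\in L^\infty(I;Z^*)$, we have
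$b\in\VV^*$. We start from the algebraic identity
\[
2K(t)-2K(s)=\int_\Omega\big(m(t){-}m(s)\big){\cdot}\big(v(t){+}v(s)\big)
-\big(\varrho(t){-}\varrho(s)\big)\,v(t){\cdot}v(s)\dd x .
\]
Take $t=s+h$, and let $b_h(s)$ and $m_h(s)$ be the means of $b$ and $m$ over
$(s,s{+}h)$. For a.e.\ $s$, both $v(s)$ and $v(s{+}h)$ lie in $Z$. So we may use
\eqref{mom} for the first term, and \eqref{mass} with the time-independent
function $g=v(s{+}h){\cdot}v(s)$ for the second:
\[
2\,\frac{K(s{+}h)-K(s)}h=\big\la b_h(s),v(s{+}h){+}v(s)\big\ra
-\int_\Omega m_h(s){\cdot}\nabla\big(v(s{+}h){\cdot}v(s)\big)\dd x .
\]
As $h\downarrow0$, locally in $(0,T)$ we have $b_h\to b$ in $L^{q'}(Z^*)$,
$m_h\to m$ in $L^q(L^2)$, and $v(\cdot{+}h)\to v$ in $L^q(Z)$. Since $q>3$ and
$Z\subset C^1(\bO)$, the right-hand side converges in $L^1_{\rm loc}(0,T)$ to
$2\la b,v\ra-\int_\Omega m{\cdot}\nabla|v|^2\dd x=2\la F,v\ra$. Hence, for some
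constant $\kappa$,
\begin{equation}\label{K-ae}
K(s)=\kappa+\int_0^s\la F,v\ra\dd\tau\quad\text{for a.e.\ }s\in I.
\end{equation}

Now fix any $t\in I$. The function $\|v(\cdot)\|_Z^q$ is integrable near $t$,
but $|\cdot{-}t|^{-1}$ is not. So there are $s_j\to t$ that satisfy
\eqref{K-ae} and $|s_j{-}t|\,\|v(s_j)\|_Z^q\le1$. By \eqref{mom} and H\"older's
inequality,
\[
\Big|2K(s_j)-\int_\Omega m(t){\cdot}v(s_j)\dd x\Big|
=\Big|\int_t^{s_j}\la b(\tau),v(s_j)\ra\dd\tau\Big|
\le\Big|\int_t^{s_j}\|b\|_{Z^*}^{q'}\dd\tau\Big|^{1/q'}\to0 .
\]
Weak continuity of $v$ then gives $K(s_j)\to K(t)$. Thus \eqref{K-ae} holds at
every time, and $\kappa=K(0)$.
\end{proof}

\section{Analysis of the initial-boundary-value problem}\label{sec-anal}

\begin{definition}[Weak solutions]\label{def}
A weak solution of \eqref{sys} is a triple $(v,\xi,V)$ with
\[
v\in\VV\cap C_{\rm w}(I;L^2(\Omega)),\quad
\xi\in C_{\rm w}(I;W^{2,r}(\Omega))\cap W^{1,1}(I{\times}\Omega),\quad
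V\in C_{\rm w}(I;\HH),
\]
such that $\dot\xi=0$ a.e., $\xi(0)=\xi_0$, relations {\rm(\ref{sys}b,c)} hold,
and
\begin{align}\nonumber
\int_0^T\!\!\!\int_\Omega\Big(\big(\nu_1^\xi e(v)-\varrho v{\otimes}v\big){:}e(\tilde v)
&+\nu_2^\xi|\nabla e(v)|^{q-2}\nabla e(v)\,\vdots\,\nabla e(\tilde v)
-\varrho v{\cdot}\partial_t\tilde v\\
&-p\Div\tilde v+\varrho\nabla V{\cdot}\tilde v\Big)\dd x\dd t
=\int_\Omega\varrho_0v_0{\cdot}\tilde v(0)\dd x\label{weak}
\end{align}
for all $\tilde v\in C^1(I;Z)$ with $\tilde v(T)=0$.
\end{definition}

This is \cite[Def.\,5.1]{MRS}, with the following four points settled.
\begin{itemize}
\item The space $H^1_0(\R^3)$ for $V$ is read as $\HH$. Indeed, $V$ is in
general not square integrable, as noted in \cite[Sec.\,3]{MRS}.
\item The velocity lies in $L^q(I;W^{2,q})$, where \cite[Def.\,5.1]{MRS} has
$L^2(I;W^{2,q})$. This strengthens the existence statement. It is also the
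class in which the dissipated energy is finite, and the one for which the
balance is argued in \cite[Sec.\,5, Step~4]{MRS}.
\item Velocities and test fields take values in the same space $Z$. For
$Z=Z_{\min}$, identity \eqref{weak} is equivalent to the one with smooth
tangential test fields in \cite{MRS}, and for any larger $Z$ it implies that
identity. On smooth domains $Z_{\min}=Z_{\max}$. On Lipschitz domains the
balance can fail if the two spaces are mixed, see Remark~\ref{rem}.
\item In \cite{MRS}, $r>3$ is any exponent with $\xi_0\in W^{2,r}$. Lowering it
to $r\le q$ excludes no data. If $\xi_0\in W^{2,r}$ with $r>q$, we thus obtain
$\xi(t)\in W^{2,q}$ only. Remark~\ref{rem} shows that such an $r$ is in general
not preserved.
\end{itemize}

\begin{theorem}[Existence and energy-dissipation balance]\label{thm}
Assume \eqref{ass}. Then:
\begin{itemize}
\item[\rm(i)] System \eqref{sys} has a weak solution.
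\item[\rm(ii)] Every weak solution satisfies $v\in C(I;L^2(\Omega))$ and, for
all $t\in I$,
\begin{align}\nonumber
K_v(t)+P_v(t)&+\int_0^t\!\!\int_\Omega\nu_1^\xi|e(v)|^2
+\nu_2^\xi|\nabla e(v)|^q\dd x\dd\tau\\
&=K_v(0)+P_v(0)+\int_0^t\!\!\int_{\R^3\setminus\Omega}\partial_t\rext\,V\dd x\dd\tau .
\label{balance}
\end{align}
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-flow}(b), any weak solution has $\xi=\xi_v$ and hence
$V=V_v$. Conversely, $\xi_v$ and $V_v$ have the required properties for every
$v\in\VV$. Identity \eqref{weak} then says that $\varrho_vv$, as a function with
values in $Z^*$, has the initial value $\varrho_0v_0$ and the time derivative
$c_v+f_v-A_vv$. Weak solutions therefore correspond exactly to those
$v\in\VV\cap C_{\rm w}(I;L^2(\Omega))$ which satisfy \eqref{mom} with
$F=f_v-A_vv$. We proceed in four steps.

\step{Step 1: approximation and a-priori estimate}
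Choose increasing finite-dimensional subspaces $Z_k$ with dense union in $Z$,
and $v_{0,k}\in Z_k$ with $v_{0,k}\to v_0$ in $L^2(\Omega)$. For
$w\in C(I;Z_k)$, let $u=\mathcal Tw$ solve the linear ODE
\begin{equation}\label{gal}
\int_\Omega\varrho_w\big(\partial_tu+(w{\cdot}\nabla)u\big){\cdot}z\dd x
=\la f_w-A_ww,z\ra\quad\text{for all }z\in Z_k,\qquad u(0)=v_{0,k}.
\end{equation}
By (S), its coefficients and the inverse of its mass matrix are continuous in
time, and they are bounded for bounded $w$. They also converge at each time if
$w$ converges in $C(I;Z_k)$. By Gronwall's lemma, $\mathcal T$ is thus continuous
on $C(I;Z_k)$ and maps bounded sets into bounded sets of $C^1(I;Z_k)$. So
$\mathcal T$ is compact. Schaefer's theorem \cite[Sec.\,9.2.2]{Eva} states that
a continuous compact self-map $\mathcal T$ of a Banach space has a fixed point
if the solutions of $v=\lambda\mathcal Tv$, $0<\lambda\le1$, form a bounded set.

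Let $v=\lambda\mathcal Tv$. Multiply \eqref{gal} by $\lambda$, take $z=v(t)$,
and use \eqref{mass} with $g=|v|^2/2$. Together with Lemma~\ref{lem-work}, this
gives
\begin{equation}\label{gal-en}
K_v(t)+\lambda\int_0^t\la A_vv,v\ra\dd\tau
=\lambda^2\int_\Omega\frac{\varrho_0}2|v_{0,k}|^2\dd x
+\lambda\int_0^t\la f_v,v\ra\dd\tau\le\lambda C .
\end{equation}
Hence $K_v\le C$ and $\int_0^T\|e(v)\|_2^2+\|\nabla e(v)\|_q^q\dd t\le C$. Since
$q>3$, the second bound implies $\int_0^T\|\Div v\|_\infty\dd t\le C$. Then
$\varrho_v\ge c$ by \eqref{var} and \eqref{lagr}, and so $\|v(t)\|_2\le C$. The
identity $\partial_j\partial_lv_i=\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl}$
yields $\|v\|_Z\le C(\|v\|_2+\|\nabla e(v)\|_q)$. Altogether,
\begin{equation}\label{apriori}
\max_{t\in I}\|v(t)\|_2+\|v\|_\VV\le C\quad\text{independently of $\lambda$ and $k$}.
\end{equation}
As $Z_k$ is finite-dimensional, Schaefer's theorem applies. We obtain a fixed
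point $v_k=\mathcal Tv_k$ on the whole of $I$, which satisfies \eqref{apriori}
and \eqref{gal-en} with $\lambda=1$. From now on, an index $k$ abbreviates the
index $v_k$. By \eqref{gal} and \eqref{mass} with $g=v_k{\cdot}z$,
\begin{equation}\label{gal-mom}
\int_\Omega\varrho_k(t)v_k(t){\cdot}z\dd x=\int_\Omega\varrho_0v_{0,k}{\cdot}z\dd x
+\int_0^t\la c_k+f_k-A_kv_k,z\ra\dd\tau\quad\text{for }z\in Z_k.
\end{equation}

\step{Step 2: passage to the limit}
By \eqref{apriori} and (S), there is a subsequence with $v_k\wto v$ in $\VV$,
and with $A_kv_k\wto a$ and $c_k\wto\bar c$ in $\VV^*$. Then $f_k\to f_v$ by
(S). For every $t\in I$ and $z\in\bigcup_kZ_k$, the right-hand side of
\eqref{gal-mom} converges, and the limit is continuous in $t$. These $z$ are
dense in $L^2(\Omega)$, and $\varrho_k(t)v_k(t)$ is uniformly bounded there.
Hence $\varrho_k(t)v_k(t)\wto m(t)$ in $L^2(\Omega)$ for every $t$, where
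$m\in C_{\rm w}(I;L^2(\Omega))$. By (S), $v_k(t)\wto m(t)/\varrho_v(t)$. This
limit is a weakly continuous representative of $v$, which we use henceforth.

Since $L^2(\Omega)\subset Z^*$ is compact, $v_k(t)\to v(t)$ in $Z^*$, boundedly
for $t\in I$. Therefore
\[
\int_0^T\|v_k-v\|_2^2\dd t\le\|v_k-v\|_\VV\,\|v_k-v\|_{\VV^*}\to0 .
\]
Thus $\varrho_kv_k{\otimes}v_k\to\varrho_vv{\otimes}v$ in $L^1(I{\times}\Omega)$,
so that $\bar c=c_v$. The limit of \eqref{gal-mom} is then \eqref{mom} with
$F=f_v-a$.

\step{Step 3: identification of the viscous force}
We have $\sqrt{\varrho_k(T)}\,v_k(T)\wto\sqrt{\varrho_v(T)}\,v(T)$ in
$L^2(\Omega)$, whence $\liminf K_k(T)\ge K_v(T)$. By \eqref{gal-en} and
Lemma~\ref{lem-kin},
\[
\limsup_{k\to\infty}\int_0^T\la A_kv_k,v_k\ra\dd t
\le K_v(0)-K_v(T)+\int_0^T\la f_v,v\ra\dd t=\int_0^T\la a,v\ra\dd t .
\]
For any $u\in\VV$, monotonicity and (S) now give
\[
0\le\limsup_{k\to\infty}\int_0^T\la A_kv_k-A_ku,v_k-u\ra\dd t
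\le\int_0^T\la a-A_vu,v-u\ra\dd t .
\]
Take $u=v-\delta w$ with $w\in\VV$ arbitrary, divide by $\delta>0$, and let
$\delta\to0$. This yields $a=A_vv$ and proves (i).

\step{Step 4: the balance}
Let $(v,\xi,V)$ be any weak solution. Lemma~\ref{lem-kin} with $F=f_v-A_vv$ and
Lemma~\ref{lem-work} together give \eqref{balance}. In particular, $K_v$ is
continuous. So $\sqrt{\varrho_v}\,v$ is weakly continuous in $L^2(\Omega)$ with
a continuous norm, and $v\in C(I;L^2(\Omega))$ follows.
\end{proof}

\begin{remark}[{\sl The exponent $r$ and the test fields}]\label{rem}
The following example, which plays no role in the proof above, explains the
last two points after Definition~\ref{def}. Let $r>3q$ and
$2-1/q<\beta<2-3/r$. Let $\theta$ be smooth, zero on $(-\infty,0]$, and positive
on $(0,\infty)$, and let $\Omega$ coincide near the origin with
$\{x_3<\theta(x_1)|x_2|^\beta\}$. Near the origin, $\partial\Omega$ is flat
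where $x_1<0$.

No $C^1$-diffeomorphism $\eta$ that preserves $\Omega$ and lies in
$W^{2,r}(\Omega)$ can map the origin into this flat part. Otherwise the normal
near the origin would be $\pm\nabla\eta_3/|\nabla\eta_3|$, which is H\"older
continuous with exponent $1-3/r$. But at the points $(x_1,0,0)$ with $x_1>0$,
the normal has no better exponent than $\beta-1<1-3/r$.

(a) Take $Z=Z_{\max}$, $\xi_0={\rm id}$, and
$v_0=\zeta\,(1,0,\theta'(x_1)|x_2|^\beta)\in Z$, where $\zeta$ is a smooth
cut-off with $\zeta(0)=1$. For any weak solution, Lemma~\ref{lem-kin},
\eqref{mom} with $z=v_0$, and \eqref{mass} with $g=|v_0|^2/2$ give
\[
0\le\int_\Omega\frac{\varrho(t)}2|v(t){-}v_0|^2\dd x
=\int_0^t\Big(\la f_v{-}A_vv,v{-}v_0\ra
-\int_\Omega\varrho\,(v{-}v_0){\cdot}(v{\cdot}\nabla)v_0\dd x\Big)\dd\tau .
\]
Since $v\in L^\infty(I;L^2(\Omega))$, coercivity and Young's inequality imply
$\int_0^t\|v\|_Z^q\dd\tau=O(t)$. The means $\frac1t\int_0^tv\dd\tau$ are thus
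bounded in $Z$. As $t\to0$, they tend to $v_0$ in $L^2(\Omega)$ and hence
uniformly. Consequently,
\[
\xi(t,0)=-\int_0^tv(\tau,0)\dd\tau+O(t^2)=(-t,0,0)+o(t).
\]
For small $t>0$ this point lies in the flat part, so
$\xi(t)\notin W^{2,r}(\Omega)$ although $\xi_0$ is smooth.

(b) A smooth tangential field $z$ has a smooth flow preserving $\Omega$, so
$z_1(0)=0$ by the observation above. Add the term $u_1(0)z_1(0)$ to
$\la A_vu,z\ra$. The proof of Theorem~\ref{thm} and the argument in (a) apply
unchanged. The resulting solution, with values in $Z_{\max}$, satisfies
\eqref{weak} for all smooth tangential test fields, because these do not see the
new term. Yet it dissipates the extra energy
$\int_0^t|v_1(\tau,0)|^2\dd\tau>0$ and so violates \eqref{balance}.
\end{remark}

\end{document}
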